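\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\bR}{\mathbb R}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\mb}{\overline{m}'}
\newcommand{\SNC}{S_{NC}^\delta(n,-n)}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Infinitesimal Wishart moments by a dimension count]
{The Infinitesimal Moments of a Real Wishart Matrix by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mingo and Vazquez-Becerra proved that the $1/N$ correction to the moments of a real Wishart matrix consists of a shape term and a sum over $\SNC$, a set of symmetric non-crossing annular permutations. We give a short proof. With a suitable labelling these permutations are Wick pairings composed with $k\mapsto -k$, and the order of a pairing is bounded by comparing two subspaces of an $n$-dimensional vector space. We use neither the genus formula nor any structural fact about annular diagrams. The argument also covers independent Wishart matrices. Combined with one integration by parts, it gives the recursion for the annular sum, its coefficients, and the infinitesimal Cauchy transform.
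\end{abstract}

\maketitle

\section{introduction and statement of main results}

Planar diagrams have been used to describe large matrix integrals since the work of 't~Hooft \cite{h} in 1974, and through Voiculescu \cite{v} and Speicher \cite{s} they became the combinatorial basis of free probability. Infinitesimal free probability \cite{bs,fn} retains one more term of the expansion in $1/N$. For real matrices this term has its own diagrams, which are drawn in an annulus. Mingo \cite{m} found them for the GOE, and Mingo and Vazquez-Becerra \cite{mv} found them for real Wishart matrices. Our purpose is to give a short, self-contained proof of the latter result.

Let $G$ be an $N\times M$ matrix of independent standard real Gaussian variables, let $X_N=N^{-1}GG^t$, and write $\tr=N^{-1}\Tr$. Suppose that $N\to\infty$ along a sequence for which $M-cN\to c'$, where $c>0$. Then $\E(\tr(X_N^n))$ tends to the Marchenko-Pastur moment
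\[
m_n=\sum_{\pi\in NC(n)}c^{\#(\pi)}.
\]
The \textit{infinitesimal moments} are the limits $m'_n=\lim_N N\{\E(\tr(X_N^n))-m_n\}$. The main theorem of \cite{mv} says that they exist and that
\begin{equation}\label{eq:main}
m'_n=\sum_{\pi\in NC(n)}c'\,\#(\pi)\,c^{\#(\pi)-1}+\sum_{\sigma\in\SNC}c^{\#(\sigma)/2}.
\end{equation}
Both index sets are recalled in Definition \ref{def:diagrams}. The first sum is the whole answer for complex matrices \cite{mn}. Denote the second by $\mb_n$, and put $m_0=1$, $\mb_0=0$. It is also shown in \cite{mv} that, for $n\geq1$,
\begin{equation}\label{eq:recursion}
\mb_n=(n-1)m_{n-1}+(c-1)\mb_{n-1}+2\sum_{k=0}^{n-1}m_k\,\mb_{n-1-k}
\end{equation}
and
\begin{equation}\label{eq:coefficients}
\mb_n=\frac12\sum_{k=0}^{n}\bigg\{\binom{2n}{2k}-\binom{n}{k}^2\bigg\}c^k.
\end{equation}
We shall prove these three formulas, the version of (\ref{eq:main}) for independent matrices, and the formula for the Cauchy transform of $\{m'_n\}_n$.

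In \cite{mv} the Wick pairings of $2n$ points are first converted into annular pairings of $4n$ points and sorted with the genus formula. Their through strings are then analysed, and a bijection brings them down to $\SNC$. The recursion rests on three further bijections, and (\ref{eq:coefficients}) on the enumeration of half-permutations in \cite{kms}. More recently, Rahman, Munoz George, and Mingo \cite{rmm} related the $1/N$ term to ribbon graphs on the projective plane, and Munoz George and Tseng \cite{mt} used quotient graphs to treat non-Gaussian entries. The notion of freeness behind (\ref{eq:main}) is developed by C\'ebron and Mingo \cite{cm}.

The earlier work closest to our proof is that of Redelmeier. Her \cite[Lemma 3.13]{r2} expands real Wishart moments over signed permutations called premaps, and (\ref{eq:main}) can be extracted from that expansion with the genus formula. She obtains the expansion by re-indexing a general formula for products of Gaussian matrices, which here involves permutations of $4n$ points. Our Lemma \ref{lemma:wick} is an equivalent form of the case that we need; see also \cite{glm,br,r1}.

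Two things shorten the argument. First, we label the $2n$ Gaussian factors by $\pm1,\dots,\pm n$ from the start. The passage from Wick pairings to $\SNC$ is then multiplication by one fixed involution, and there is nothing to re-index. Second, we replace the genus formula by Lemma \ref{lemma:dimension}. The exponent attached to a pairing is the sum of the dimensions of two subspaces of an $n$-dimensional space, and these subspaces meet in a line or in $\{0\}$ according as the pairing is untwisted or twisted. The resulting inequality is a case of the classical bound on the Euler characteristic, and the idea of counting cycles by dimensions goes back at least to Scott's proof of Ree's inequality \cite{sc}.

The same dimension count bounds the covariance of two traces. This allows us to read (\ref{eq:recursion}) off the first loop equation. Loop equations are a standard tool, and Forrester, Rahman, and Witte \cite{frw} used them to expand the resolvent of the Laguerre ensembles; the $1/N$ correction was found earlier by Dumitriu and Edelman \cite{de}. Our proof of (\ref{eq:recursion}) and (\ref{eq:coefficients}) is not bijective, and it does not give the finer count by number of through cycles that appears in \cite{mv}.

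\subsection*{Outline of the Paper}
Section \ref{sec:notation} contains the definitions and a lemma on two pairings. In Section \ref{sec:expansion} we expand the trace and bound each term, and in Section \ref{sec:permutations} we deduce (\ref{eq:main}). Section \ref{sec:independent} treats independent matrices. The recursion is proved in Section \ref{sec:recursion} and solved in Section \ref{sec:cauchy}.

\section{notation and preliminaries}\label{sec:notation}

Write $[n]=\{1,\dots,n\}$ and $[\pm n]=\{\pm1,\dots,\pm n\}$. Permutations are composed from right to left, and $\#(\sigma)$ counts the cycles of $\sigma$. A \textit{pairing} is an involution without fixed points, and $\cP_2(\pm n)$ is the set of pairings of $[\pm n]$. We put
\[
\gamma=(1,\dots,n),\qquad \tg=(1,\dots,n)(-n,\dots,-1),\qquad \delta(k)=-k.
\]
The following definitions are those of \cite{mv}. By \cite{b}, the first agrees with the usual definition of a non-crossing partition.

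\begin{definition}\label{def:diagrams}
The set $NC(n)$ consists of the $\pi\in S_n$ with $\#(\pi)+\#(\pi^{-1}\gamma)=n+1$. The set $\SNC$ consists of the permutations $\sigma$ of $[\pm n]$ such that
\begin{enumerate}
\item[$(i)$] $\sigma\delta$ is a pairing;
\item[$(ii)$] $\sigma$ connects the two cycles of $\tg$, that is, $\sigma(x)$ and $x$ have opposite signs for some $x$;
\item[$(iii)$] $\#(\sigma)+\#(\sigma^{-1}\tg)=2n$.
\end{enumerate}
\end{definition}

\begin{notation}
A pairing of $[\pm n]$ is \textit{twisted} if it pairs two numbers of the same sign. The untwisted pairings are the $p_\pi$, $\pi\in S_n$, where $p_\pi$ pairs $-k$ with $\pi(k)$ for each $k\in[n]$. Thus $\delta=p_{\mathrm{id}}$. We set $\beta=p_\gamma$, so that $\tg=\beta\delta$. For any $p\in\cP_2(\pm n)$ let
\[
A_p=\{f:[\pm n]\to\bR\mid f\circ p=-f\}.
\]
This vector space has dimension $n$, since there is one free value for each pair.

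Given two pairings $p$ and $q$, draw an edge for each pair of $p$ and an edge for each pair of $q$. We call the components of this graph \textit{loops} and denote their number by $\#(p\vee q)$.
\end{notation}

\begin{lemma}\label{lemma:loops}
For $p,q\in\cP_2(\pm n)$ we have $\#(p\vee q)=\frac12\#(pq)=\dim(A_p\cap A_q)$.
\end{lemma}

\begin{proof}
Each point lies on one edge of $p$ and one edge of $q$, so a loop is a closed path of even length on which the two kinds of edges alternate. The permutation $pq$ moves each point two steps along its loop, and so has two cycles there (compare \cite[Lemma 2]{mp}). A function lies in $A_p\cap A_q$ when it changes sign across every edge, which leaves one free value on each loop.
\end{proof}

\section{expansion of the trace}\label{sec:expansion}

For $p\in\cP_2(\pm n)$ let $d(p)=\#(p\vee\delta)+\#(p\vee\beta)$.

\begin{lemma}\label{lemma:wick}
For all $M,N,n\geq1$,
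\begin{equation}\label{eq:wick}
\E(\tr(X_N^n))=\sum_{p\in\cP_2(\pm n)}\Big(\frac MN\Big)^{\#(p\vee\delta)}N^{d(p)-(n+1)}.
\end{equation}
\end{lemma}

\begin{proof}
In the $k^{th}$ factor $GG^t$, give $G=(g_{ij})$ the label $k$ and $G^t$ the label $-k$. The factors labelled $k$ and $-k$ share a column index of $G$, and those labelled $-k$ and $\gamma(k)$ share a row index. Hence
\[
\Tr((GG^t)^n)=\sum_{i,j}\ \prod_{x\in[\pm n]}g_{i(x)j(x)},
\]
where $i:[\pm n]\to[N]$ satisfies $i\circ\beta=i$ and $j:[\pm n]\to[M]$ satisfies $j\circ\delta=j$. By Wick's formula, the expectation of the product is the number of pairings $p$ with $i\circ p=i$ and $j\circ p=j$. For fixed $p$, the conditions say that $i$ is constant on the loops of $p$ and $\beta$, and that $j$ is constant on the loops of $p$ and $\delta$. There are $N^{\#(p\vee\beta)}M^{\#(p\vee\delta)}$ such pairs $(i,j)$. Now divide by $N^{n+1}$.
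\end{proof}

\begin{lemma}\label{lemma:dimension}
We have $d(p)\leq n+1$ for every $p$, and $d(p)\leq n$ if $p$ is twisted.
\end{lemma}

\begin{proof}
Both $A_p\cap A_\delta$ and $A_p\cap A_\beta$ lie in the $n$-dimensional space $A_p$. So by Lemma \ref{lemma:loops},
\[
d(p)=\dim(A_p\cap A_\delta)+\dim(A_p\cap A_\beta)\leq n+\dim(A_p\cap A_\delta\cap A_\beta).
\]
If $f\in A_\delta\cap A_\beta$ then $f(k)=-f(-k)=f(\gamma(k))$ for $k\in[n]$, so $f$ is a multiple of the function $x\mapsto\sgn(x)$. This function belongs to $A_p$ only when $p$ is untwisted.
\end{proof}

\section{from pairings to permutations}\label{sec:permutations}

\begin{theorem}\label{thm:main}
Fix $n\geq1$. As $N\to\infty$ with $M/N$ bounded,
\begin{equation}\label{eq:expansion}
\E(\tr(X_N^n))=\sum_{\pi\in NC(n)}\Big(\frac MN\Big)^{\#(\pi)}
+\frac1N\sum_{\sigma\in\SNC}\Big(\frac MN\Big)^{\#(\sigma)/2}+O(N^{-2}).
\end{equation}
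If $M-cN\to c'$, then $m'_n$ exists and is given by $(\ref{eq:main})$.
\end{theorem}

\begin{proof}
We sort the terms of (\ref{eq:wick}).

\smallskip\noindent\textit{Untwisted pairings.}
For $\pi,\rho\in S_n$, an edge of $p_\rho$ followed by an edge of $p_\pi$ leads from $-k$ to $-\pi^{-1}\rho(k)$, so $\#(p_\pi\vee p_\rho)=\#(\pi^{-1}\rho)$. Hence
\[
\#(p_\pi\vee\delta)=\#(\pi),\qquad d(p_\pi)=\#(\pi)+\#(\pi^{-1}\gamma).
\]
The sign of $\pi$ is $(-1)^{n-\#(\pi)}$, so taking signs in $\pi\cdot\pi^{-1}\gamma=\gamma$ gives $d(p_\pi)\equiv n+1\pmod2$. By Lemma \ref{lemma:dimension}, either $d(p_\pi)=n+1$, which means that $\pi\in NC(n)$, or $d(p_\pi)\leq n-1$. These terms give the first sum in (\ref{eq:expansion}), up to $O(N^{-2})$.

\smallskip\noindent\textit{Twisted pairings.}
Put $\sigma=p\delta$. As $p$ runs over the twisted pairings, $\sigma$ runs over the permutations satisfying $(i)$ and $(ii)$ of Definition \ref{def:diagrams}. Since $\sigma^{-1}\tg=\delta(p\beta)\delta$, Lemma \ref{lemma:loops} gives
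\[
\#(\sigma)=2\,\#(p\vee\delta),\qquad \#(\sigma^{-1}\tg)=2\,\#(p\vee\beta).
\]
So $(iii)$ says exactly that $d(p)=n$. By Lemma \ref{lemma:dimension}, every other twisted pairing has $d(p)\leq n-1$. These terms give the second sum in (\ref{eq:expansion}), up to $O(N^{-2})$.

\smallskip
Finally, if $M-cN\to c'$ then $N\{(M/N)^k-c^k\}\to c'kc^{k-1}$ for each $k\geq1$. Thus (\ref{eq:expansion}) implies (\ref{eq:main}).
\end{proof}

\begin{remark}
For $n=2$ the three pairings $\delta$, $\beta$, and $(1,2)(-1,-2)$ contribute $(M/N)^2$, $M/N$, and $M/N^2$ to (\ref{eq:wick}). The third is twisted and corresponds to $(1,-2)(-1,2)$, the only element of $S_{NC}^\delta(2,-2)$.
\end{remark}

\section{the case of independent Wishart matrices}\label{sec:independent}

Let $X_{1,N},\dots,X_{s,N}$ be independent copies of $X_N$, and let $l_1,\dots,l_n\in[s]$. Give $x\in[\pm n]$ the \textit{colour} $l_{|x|}$. We write $\pi\leq\ker(l)$ for $\pi\in S_n$, and $\sigma\leq\widetilde{\ker(l)}$ for a permutation $\sigma$ of $[\pm n]$, when the permutation preserves colours.

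\begin{theorem}\label{thm:independent}
If $M-cN\to c'$, then
\begin{multline*}
\lim_N N\Big\{\E(\tr(X_{l_1,N}\cdots X_{l_n,N}))-\sum_{\substack{\pi\in NC(n)\\ \pi\leq\ker(l)}}c^{\#(\pi)}\Big\}\\
=\sum_{\substack{\pi\in NC(n)\\ \pi\leq\ker(l)}}c'\,\#(\pi)\,c^{\#(\pi)-1}
+\sum_{\substack{\sigma\in\SNC\\ \sigma\leq\widetilde{\ker(l)}}}c^{\#(\sigma)/2}.
\end{multline*}
\end{theorem}

\begin{proof}
Gaussian factors of different colours are independent. So Wick's formula gives (\ref{eq:wick}) for the mixed moment, with the sum restricted to the pairings that preserve colours. The pairing $p_\pi$ preserves colours if and only if $\pi$ does. As $\delta$ preserves colours, $p$ does so if and only if $\sigma=p\delta$ does. The proof of Theorem \ref{thm:main} now applies term by term.
\end{proof}

\section{the recursion formula}\label{sec:recursion}

We need a covariance bound, which is the dimension count again, and an integration by parts.

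\begin{lemma}\label{lemma:covariance}
If $0\leq r\leq n$ and $M/N$ is bounded, then
\[
\cov(\tr(X_N^r),\tr(X_N^{n-r}))=O(N^{-2}).
\]
\end{lemma}

\begin{proof}
We may assume that $0<r<n$. In the definitions of $\beta$ and $d(p)$, replace $\gamma$ by $(1,\dots,r)(r+1,\dots,n)$. The proof of Lemma \ref{lemma:wick} then gives
\[
\E(\tr(X_N^r)\,\tr(X_N^{n-r}))=\sum_{p\in\cP_2(\pm n)}\Big(\frac MN\Big)^{\#(p\vee\delta)}N^{d(p)-(n+2)}.
\]
If $p$ preserves $[\pm r]$, it splits into a pairing for each trace and the numbers of loops add. These terms sum to the product of the two expectations. It remains to show that $d(p)\leq n$ when some pair of $p$ has exactly one point in $[\pm r]$.

For such a $p$, the functional $f\mapsto\sum_{x\in[\pm r]}f(x)$ is non-zero on $A_p$, but it vanishes on $A_\delta$ and on $A_\beta$. So $A_p\cap A_\delta$ and $A_p\cap A_\beta$ lie in a common space of dimension $n-1$. The edges of $p$, $\delta$, and $\beta$ together connect $[\pm n]$, so a function in $A_p\cap A_\delta\cap A_\beta$ is determined by one value. Hence $d(p)\leq(n-1)+1$.
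\end{proof}

\begin{lemma}\label{lemma:parts}
For $n\geq1$,
\[
\E(\tr(X_N^n))=\frac{M-N+n-1}{N}\,\E(\tr(X_N^{n-1}))+\sum_{k=0}^{n-1}\E(\tr(X_N^k)\,\tr(X_N^{n-1-k})).
\]
\end{lemma}

\begin{proof}
Let $W=GG^t$. Gaussian integration by parts gives
\[
\E(\Tr(W^n))=\sum_{i,j}\E\big(g_{ij}(W^{n-1}G)_{ij}\big)=\sum_{i,j}\E\Big(\frac{\partial (W^{n-1}G)_{ij}}{\partial g_{ij}}\Big).
\]
We differentiate the word $W^{n-1}G$ one letter at a time.

At an occurrence of $G$ the word is $BGC$, with $B=W^k$, $C=(G^tG)^{n-1-k}$, and $0\leq k\leq n-1$. The contribution is $\sum_{i,j}B_{ii}C_{jj}=\Tr(B)\Tr(C)$. Here $\Tr(C)=\Tr(W^{n-1-k})$, except that for $k=n-1$ it is $M$ rather than $N$.

At each of the $n-1$ occurrences of $G^t$ the word is $BG^tC$, with $B=W^kG$ and $C=W^{n-2-k}G$. The contribution is $\sum_{i,j}B_{ij}C_{ij}=\Tr(BC^t)=\Tr(W^{n-1})$. Add these terms and divide by $N^{n+1}$.
\end{proof}

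\begin{theorem}\label{thm:recursion}
For all $c$ and all $n\geq1$, the recursion $(\ref{eq:recursion})$ holds, as does
\begin{equation}\label{eq:mp}
m_n=(c-1)m_{n-1}+\sum_{k=0}^{n-1}m_k\,m_{n-1-k}.
\end{equation}
\end{theorem}

\begin{proof}
Both identities are polynomial in $c$, so we may take $c$ to be a positive integer and $M=cN$. By (\ref{eq:expansion}), $\E(\tr(X_N^k))=m_k+N^{-1}\mb_k+O(N^{-2})$. By Lemma \ref{lemma:covariance}, each expectation in the sum in Lemma \ref{lemma:parts} factors, up to $O(N^{-2})$. Comparing the coefficients of $N^0$ gives (\ref{eq:mp}), and comparing those of $N^{-1}$ gives (\ref{eq:recursion}).
\end{proof}

\section{the infinitesimal Cauchy transform}\label{sec:cauchy}

Let $a=(1-\sqrt c)^2$, $b=(1+\sqrt c)^2$, and $P(z)=(z-a)(z-b)$. We take the branch with $\sqrt{P(z)}\sim z$ at infinity.

\begin{theorem}\label{thm:cauchy}
Formula $(\ref{eq:coefficients})$ holds, and for large $|z|$,
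\[
\sum_{n\geq1}\frac{m'_n}{z^{n+1}}
=c'\,\frac{z+1-c-\sqrt{P(z)}}{2z\sqrt{P(z)}}
+\frac14\Big(\frac1{z-a}+\frac1{z-b}\Big)-\frac1{2\sqrt{P(z)}}.
\]
\end{theorem}

\begin{proof}
Consider the formal power series $u=\sum_{n\geq0}m_nz^n$, $v=\sum_{n\geq0}\mb_nz^n$, and $R=1+(1-c)z-2zu$. Theorem \ref{thm:recursion} says that
\begin{equation}\label{eq:series}
u=1+(c-1)zu+zu^2,\qquad Rv=z^2\partial_zu.
\end{equation}
The first equation gives $R^2=(1+(1-c)z)^2-4z=(1-az)(1-bz)$. Therefore
\[
1+2z^2\partial_zu=R-z\,\partial_zR=\frac{R^2-\frac z2\,\partial_z(R^2)}{R}=\frac{1-(1+c)z}{R},
\]
and the second equation becomes
\begin{equation}\label{eq:v}
v=\frac{1-(1+c)z}{2R^2}-\frac1{2R}=\frac14\Big(\frac1{1-az}+\frac1{1-bz}\Big)-\frac1{2R}.
\end{equation}

By the binomial theorem, $\frac14(a^n+b^n)=\frac12\sum_k\binom{2n}{2k}c^k$. The elementary integral $\int_0^{2\pi}(x-y\cos\theta)^{-1}d\theta=2\pi(x^2-y^2)^{-1/2}$, valid for $x>|y|$, shows that for small real $z$,
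\[
\frac1R=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1-z\,|1+\sqrt c\,e^{i\theta}|^2}.
\]
By Parseval's identity, the coefficient of $z^n$ here is $\sum_k\binom nk^2c^k$. With (\ref{eq:v}) this proves (\ref{eq:coefficients}).

By (\ref{eq:main}), $\sum_{n\geq1}m'_nz^n=c'\partial_cu+v$. Differentiating the first equation of (\ref{eq:series}) in $c$ gives
\[
R\,\partial_cu=zu=\tfrac12\big(1+(1-c)z-R\big).
\]
To finish, replace $z$ by $1/z$, divide by $z$, and use $zR(1/z)=\sqrt{P(z)}$.
\end{proof}

\begin{remark}
The term containing $c'$ is written differently in \cite{mv}. The two forms agree because
\begin{multline*}
\big(z+1-c-\sqrt{P(z)}\big)\big(\sqrt{P(z)}+z-1+c\big)\\
=-2\big\{(1-c)^2-(1+c)z-(1-c)\sqrt{P(z)}\big\}.
\end{multline*}
Setting $c=1$ in (\ref{eq:coefficients}) recovers the count $|\SNC|=4^{n-1}-\frac12\binom{2n}{n}$.
\end{remark}

\end{document}
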